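\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}

\title{Quantum gates with warm neutral atoms: Cancelling the thermal error of controlled collisions to any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two atoms released from separate wells into a common harmonic trap can be entangled by their collisions. The collisional phase depends on the relative velocity. This causes a gate error quadratic in $\sigma/d$, where $d$ is the initial distance and $\sigma$ its thermal and quantum spread. We show that $2N$ collisions with suitable repulsive couplings, combined with four $\pi$ pulses, give a phase gate whose leading error is $N!\,(\sigma/2d)^{2N}$. No sequence of the same kind and length does better. At any temperature the error is below $10^{-N}$ after $N$ trap periods, once $d$ exceeds a constant times $\sigma\sqrt N$. For the geometry and temperature at which Calarco {\it et al.}\ found an error of $4\times10^{-2}$ in seven periods, we prove an error below $10^{-5}$ in four. The results hold in the one-dimensional harmonic model and require a strong, tunable contact interaction.
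\end{abstract}
\maketitle

\section{Introduction}

Cold collisions can entangle neutral atoms without taking them out of their electronic ground state \cite{jaksch}. Recent superlattice experiments have turned this idea into accurate gates \cite{bojovic,kiefer}, with an entangling fidelity of $99.75\%$ reported in Ref.~\cite{bojovic}. These experiments use atoms close to the motional ground state. A thermal state is harder to handle, because each of its components collects a different collisional phase.

Calarco {\it et al.}\ \cite{calarco} studied this problem for the phase gate
\be
|\alpha\rangle|\beta\rangle\rightarrow(-1)^{\alpha\beta}|\alpha\rangle|\beta\rangle,
\qquad \alpha,\beta\in\{0,1\}.\label{gate}
\ee
In their scheme the barrier between two wells of frequency $\omega_0$ is suddenly removed for one internal state, and the atoms oscillate and collide in a single harmonic well. After seven periods they found a minimum fidelity $F\approx0.99$ at zero temperature and $F\approx0.96$ at $k_BT=2\hbar\omega_0$.

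Later work included anharmonicity \cite{negretti} and applied numerical optimal control to atom chips \cite{treutlein} and superlattices \cite{reuter}. The exchange interaction removes the need for a state-dependent trap \cite{hayes}. Banchi {\it et al.}\ \cite{banchi} obtained an exchange gate from one collision in a waveguide and calculated the effect of the momentum spread. Nemirovsky and Sagi \cite{sagi} used one collision in a harmonic well and found $F\approx0.998$ for ground-state atoms. Weill {\it et al.}\ \cite{weill} adapted that gate to a superlattice and improved it by using two equal collisions. In gates based on such free collisions the velocity spread leaves an error of order $(\sigma/d)^2$, even in a perfectly harmonic trap. We know of no collisional gate for thermal atoms with a proven error of arbitrarily high order.

The aim of this paper is to construct one. The gate lasts $N$ trap periods. The coupling is repulsive, finite and constant during each half period, and one atom receives four $\pi$ pulses. We prove three statements.

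(i) At any temperature, $1-F\le10^{-N}$ if $d\ge C\sigma\sqrt N$. The constant $C$ depends only on the ratio of the two trap frequencies.

(ii) For fixed $N$ and large $d$, the best couplings give $1-F=[N!+o(1)](\sigma/2d)^{2N}$. This is optimal among all sequences of at most $2N+1$ such half periods and Pauli pulses in a state-independent trap.

(iii) For the geometry of Ref.~\cite{calarco}, four periods give $1-F<3\times10^{-8}$ at $T=0$ and $1-F<9\times10^{-6}$ at $k_BT=2\hbar\omega_0$.

Several ingredients are known. The two-atom spectrum is due to Busch {\it et al.}\ \cite{busch}. Loss and DiVincenzo built a phase gate from exchange gates and $\pi$ pulses \cite{loss}. Composite pulses cancel systematic errors to any order \cite{brown}, and echoes have been used against low-order motional errors of ion \cite{ions} and Rydberg gates \cite{magro}. Two chains of all-pass filters with a constant phase difference are a classical device of circuit theory \cite{darlington}. Our main step is to show that strong collisions in a trap act as such filters. Their Hamiltonians do not commute, but their half-period propagators are rational functions of one common operator, up to an explicitly bounded and exponentially small error.

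Section~\ref{sec:model} introduces the model and derives the collisional phase shift. Section~\ref{sec:gate} constructs the gate. Section~\ref{sec:results} gives its fidelity and discusses the experimental requirements. The longer proofs are in the Appendices. All numbers are evaluations of closed formulas.

\section{Model}\label{sec:model}

\subsection{Hamiltonian}

Two identical atoms of mass $m$ move along $x$, with their transverse motion frozen, and interact through $g\,\delta(x_1-x_2)$. They start in harmonic wells of frequency $\omega_0$ centered at $\pm x_0$. During the gate these wells are replaced by one harmonic well of frequency $\omega\le\omega_0$ centered at the origin. We measure time in units of $1/\omega$ and length in units of $a_r=\sqrt{2\hbar/m\omega}$. The initial distance is then $d=2x_0/a_r$ and the coupling is $\kappa=g/\hbar\omega a_r$.

The center of mass separates and does not feel the interaction. We attach the two qubits to the left and the right atom, and call their distance $r>0$. A spatially symmetric wave function evolves on this half line with
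\be
H_\kappa=\tfrac12\left(-\partial_r^2+r^2\right),\qquad
\psi'(0)=\kappa\,\psi(0).\label{ham}
\ee
Equivalently,
\be
\langle\phi|H_\kappa|\psi\rangle=\langle\phi|H_0|\psi\rangle
+\frac\kappa2\,\phi^*(0)\psi(0).\label{form}
\ee
A spatially antisymmetric wave function vanishes at $r=0$ and evolves with $H_\infty$. The levels of $H_0$ and $H_\infty$ are $E_n=n+\frac12$, with $n$ even and odd respectively. Throughout, $\kappa\ge0$.

We call half a period at constant coupling a {\em stroke}. It contains one collision and has the propagator
\be
U_\kappa=e^{-i\pi(H_\kappa-1/2)},\qquad U_0=1,\quad U_\infty=-1.\label{stroke}
\ee
Between strokes the atoms are at their turning points. There we allow a change of $\kappa$ and single-qubit pulses. Like the switching of the potential, these operations are taken to be instantaneous and ideal.

\subsection{Phase shift in one stroke}

The decaying solution of $H_\kappa\psi=E\psi$ is a parabolic cylinder function. The boundary condition gives \cite{busch}
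\be
\kappa=-2\,\frac{\Gamma(3/4-E/2)}{\Gamma(1/4-E/2)}.
\ee
Applying $\Gamma(x)\Gamma(1-x)=\pi/\sin\pi x$ to both factors turns this into $\kappa=k(E)\tan[\pi(E-\frac12)/2]$, where
\be
k(E)=2\,\frac{\Gamma(E/2+3/4)}{\Gamma(E/2+1/4)}.\label{defk}
\ee
The function $k$ plays the role of the momentum at the trap center. Watson's inequality \cite{watson} states that $x+\frac14<[\Gamma(x+1)/\Gamma(x+\frac12)]^2\le x+\frac1\pi$ for $x\ge0$. It implies
\be
2E<k(E)^2<2E+1\qquad(E\ge\tfrac12).\label{watson}
\ee
The eigenvalue condition fixes $e^{-i\pi(E-1/2)}$ on the whole spectrum. We therefore have the exact identity
\be
U_\kappa=S_\kappa\bigl(k(H_\kappa)\bigr),\qquad
S_\kappa(k)=\frac{k-i\kappa}{k+i\kappa}.\label{exact}
\ee

The operators $k(H_\kappa)$ with different $\kappa$ do not commute. If the atoms start far apart, however, all of them can be replaced by $\hat k\equiv k(H_0)$. Let $\rho$ be any initial state of the relative motion, and write $\langle M\rangle={\rm tr}(M\rho)$ and $\|M\|_\rho=\langle M^\dagger M\rangle^{1/2}$. We measure the initial contact of the atoms by
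\be
\eta^2=\int_0^\infty dy\,\langle r{=}0|\,e^{-yH_0}\rho\,e^{-yH_0}|r{=}0\rangle.\label{defeta}
\ee
In Appendix~\ref{app:evol} we prove that, for any finite couplings,
\begin{multline}
\bigl\|U_{\kappa_M}\cdots U_{\kappa_1}-S_{\kappa_M}(\hat k)\cdots S_{\kappa_1}(\hat k)\bigr\|_\rho\\
\le\eta\sum_{j=1}^M(1+\sqrt2)^{j-1}\sqrt{\kappa_j/2}.\label{reduction}
\end{multline}
No perturbative or semiclassical approximation is involved.

\section{Gate operation}\label{sec:gate}

\subsection{State-independent potential}\label{sec:fermi}

Consider two fermions whose internal states see the same trap. The singlet is spatially symmetric and the triplets are antisymmetric. Apart from a global phase and a reflection of the center of mass, a stroke acts as $-U_\kappa$ on the singlet and as the identity on the triplets.

Let $A$ and $B$ be two blocks containing $N$ strokes together, and let $V_A$ and $V_B$ be the products of their operators $U_\kappa$. Denote the Pauli operators of the left atom by $X,Y,Z$. The gate is the sequence
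\be
A,\ Z,\ A,\ Y,\ B,\ Z,\ B,\ Y,\label{sequence}
\ee
read from left to right. It has $2N$ strokes and lasts $N$ periods.

Up to phases, the pulses accumulated before the four blocks are $1,Z,X,Y$, and all four pulses multiply to $1$. Each block therefore acts on a different Bell state. The two $A$ blocks act on $|01\rangle\mp|10\rangle$ and the two $B$ blocks on $|00\rangle\mp|11\rangle$. The total evolution is
\be
(-1)^NP\otimes V_A+(1-P)\otimes V_B,\label{total}
\ee
where $P$ projects on the span of $|01\rangle$ and $|10\rangle$. If $V_A=-iV_B$, the motion factors out and the qubits undergo
\be
{\rm diag}(1,\zeta,\zeta,1),\qquad\zeta=-i(-1)^N.\label{target}
\ee
This is the gate (\ref{gate}) followed by ${\rm diag}(1,\zeta)$ on each qubit.

As in Ref.~\cite{calarco}, the fidelity $F$ is the probability of finding the ideal output after tracing over the motion, minimized over all internal input states. For an input with weight $q$ in the range of $P$ this probability is
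\be
\|iqV_A+(1-q)V_B\|_\rho^2=1-q(1-q)\|V_A+iV_B\|_\rho^2.\nonumber
\ee
The minimum is at $q=\frac12$, so
\be
1-F=\tfrac14\|V_A+iV_B\|_\rho^2.\label{fid}
\ee

\subsection{State-selective potential}\label{sec:bose}

The same gate can be run with bosons in the potential of Ref.~\cite{calarco}, where only atoms in state $|1\rangle$ are released. We adopt the idealizations made there: atoms in different internal states do not interact, and the two wells are independent harmonic oscillators. We also take $\omega_0/\omega$ to be an integer.

Up to single-atom phases, a full period then acts as two strokes on $|11\rangle$ and as the identity on the other three states. We use $X$ pulses to map $|01\rangle$, $|10\rangle$, $|00\rangle$, $|11\rangle$ in turn onto $|11\rangle$, and run the blocks $A,A,B,B$. A block of odd length is completed by a stroke with $\kappa=0$. This yields Eq.~(\ref{total}) without the sign $(-1)^N$. Hence Eq.~(\ref{fid}) and all upper bounds on $1-F$ below apply to this version too.

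\subsection{Choice of the couplings}

Choose any $N$ positive numbers $p_1,\dots,p_N$. These {\em nodes} will be the values of $k$ at which the phase is exactly right. Define $0<\kappa_1<\dots<\kappa_N$ by
\be
\sum_{l=1}^N\arctan\frac{\kappa_j}{p_l}=\frac{(2j-1)\pi}4.\label{design}
\ee
The left side increases from $0$ to $N\pi/2$, so each equation has one finite solution. Put $s_j=(-1)^{N-j}$. Block $A$ consists of the strokes with $s_j=1$ and block $B$ of those with $s_j=-1$. Within each block we apply the strongest coupling first. For equal nodes $p_l=p$,
\be
\kappa_j=p\,\tan\frac{(2j-1)\pi}{4N}.\label{flat}
\ee

The couplings (\ref{design}) satisfy
\be
\prod_j(k+is_j\kappa_j)=\frac{1+i}2\prod_l(k+p_l)+\frac{1-i}2\prod_l(k-p_l).\label{poly}
\ee
Both sides are monic of degree $N$, so it suffices to compare their zeros. At $k=-i\kappa$ the right side is a positive multiple of $e^{i(\pi/4-\alpha)}+(-1)^Ne^{-i(\pi/4-\alpha)}$, where $\alpha=\sum_l\arctan(\kappa/p_l)$. It vanishes when $\alpha\equiv(2N-1)\pi/4$ modulo $\pi$. This holds for each of the $N$ values $\alpha=s_j(2j-1)\pi/4$, which proves Eq.~(\ref{poly}).

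Dividing the complex conjugate of Eq.~(\ref{poly}) by Eq.~(\ref{poly}) itself gives, for real $k$,
\be
\prod_jS_{\kappa_j}(k)^{s_j}=-i\,\frac{1+iz(k)}{1-iz(k)},\quad
z(k)=\prod_l\frac{k-p_l}{k+p_l}.\label{defz}
\ee
The distance of this ratio from $-i$ is $2|z|/\sqrt{1+z^2}\le2|z|$. With Eqs.~(\ref{reduction}) and (\ref{fid}) we obtain, for every motional state,
\be
\sqrt{1-F}\le\bigl\langle z(\hat k)^2\bigr\rangle^{1/2}+K\eta.\label{main}
\ee
Here $2K$ is the sum in Eq.~(\ref{reduction}) for block $A$ plus that for block $B$.

\subsection{Atoms at finite temperature}

For thermal atoms in the two wells, the relative motion has a Gaussian Wigner function centered at position $d$ and zero momentum. Its variances are
\be
\sigma^2=\frac1{2\lambda}\coth\frac{\hbar\omega_0}{2k_BT},\quad
\sigma_p^2=\lambda^2\sigma^2,\quad\lambda=\frac{\omega_0}\omega.
\ee
Following Ref.~\cite{calarco}, we obtain $\rho$ by symmetrizing in $r$ and normalizing. We use this $\rho$ for all internal states. The convention only affects the Gaussian tail at $r<0$, whose weight is about $10^{-12}$ or less in the examples below.

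Appendix~\ref{app:thermal} shows that
\be
\eta^2\le\frac3{\sigma\sigma_p+1/2}\,\exp\Bigl(-\frac{d^2}{2\sigma^2+1}\Bigr).\label{eta}
\ee
It also gives the distribution of the level $n=H_0-\frac12$:
\begin{gather}
\langle u^n\rangle=\frac{G(u)+G(-u)}{1+G(-1)},\nonumber\\
G(u)=\frac2{\sqrt{D_rD_p}}\exp\Bigl[-\frac{(1-u)d^2}{D_r}\Bigr].\label{gen}
\end{gather}
Here $D_r=1+u+2(1-u)\sigma^2$, and $D_p$ is the same expression with $\sigma_p$. The formula holds for $|u|$ below the positive zero of $D_p$, if there is one. For large $d$ the distribution of $\hat k$ becomes normal, with mean $d$ and width $\sigma$.

This explains the error of the earlier gates. If all strokes act on the same internal state, their phases $\theta_j=2\arctan(\kappa_j/k)$ add. The slopes $-\sin\theta_j/k$ all have the same sign, and to leading order
\be
1-F\approx\Bigl(\sum_j\sin\theta_j\Bigr)^2\Bigl(\frac\sigma{2d}\Bigr)^2.\label{old}
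\ee
For the fourteen collisions of Ref.~\cite{calarco}, with $\theta_j=\pi/14$, this estimate gives $0.012$ at $T=0$ and $0.05$ at $k_BT=2\hbar\omega_0$. Both values are close to the ones reported there.

\section{Results}\label{sec:results}

\subsection{Gate fidelity at any temperature}

Take the couplings (\ref{flat}) with $p=d$. Then $|z|\le4^{-N}$ for $3d/5\le k\le5d/3$, and $|z|\le1$ for all $k>0$. The probability that $\hat k$ lies outside this interval is exponentially small in $d^2/\sigma^2$, and so is $\eta$. Appendix~\ref{app:exp} combines these facts. There is a constant $C$, depending only on $\omega_0/\omega$, such that for all $N$ and $T$
\be
1-F\le10^{-N}\qquad\text{if}\quad d\ge C\sigma\sqrt N.\label{res1}
\ee
An error $\epsilon$ therefore needs $O(\log\epsilon^{-1})$ periods and $d/\sigma=O(\sqrt{\log\epsilon^{-1}})$. Under the law (\ref{old}) it needs $d/\sigma\propto\epsilon^{-1/2}$.

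\subsection{Optimal sequence}

Now fix $N$, $T$ and $\omega_0/\omega$, and let $d\to\infty$. Put $x=(\hat k-d)/\sigma$. Let ${\rm He}_N$ be the monic Hermite polynomial for the standard normal weight, whose mean square is $N!$. We place the nodes at $p_l=d+\sigma x_l$, where $x_l$ are its zeros. Then
\be
z(\hat k)=\frac{\sigma^N\,{\rm He}_N(x)}{\prod_l(\hat k+p_l)}.
\ee
The variable $x$ tends to a standard normal variable, and all its moments stay bounded (Appendix~\ref{app:limit}). Each factor $2d/(\hat k+p_l)$ is bounded and tends to $1$ in probability. Thus $(2d/\sigma)^{2N}\langle z^2\rangle\to N!$. The couplings are $O(d)$, so $K\eta$ is exponentially small. Equation~(\ref{main}) now gives the upper bound in
\be
1-F=\bigl[N!+o(1)\bigr]\Bigl(\frac\sigma{2d}\Bigr)^{2N}.\label{res2}
\ee

The lower bound holds in a much larger class. In the setting of Sec.~\ref{sec:fermi}, allow up to $2N+1$ strokes in any order, each conjugated by any Pauli pulse. The couplings may take any values in $[0,\infty]$ and may depend on $d$. Appendix~\ref{app:lower} proves that every such sequence has at least the error (\ref{res2}) with respect to the gate (\ref{target}), for either sign of $\zeta$. Both the exponent and the constant are therefore optimal in this class.

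The class does not contain general single-qubit rotations or additional control of the motion. Nor does it contain state-selective traps. There Eq.~(\ref{stroke}) shows that a hard-core stroke followed by a noninteracting one is an exact gate, although at any finite coupling that scheme again obeys Eq.~(\ref{old}).

\subsection{A four-period gate}\label{sec:example}

Reference~\cite{calarco} uses $\omega_0=2\omega$ and $x_0=5\sqrt{\hbar/m\omega}$, that is, $\lambda=2$ and $d^2=50$. We take $N=4$ and $p=7$ in Eq.~(\ref{flat}), which gives
\be
A:\ \kappa=35.19,\ 4.677;\qquad B:\ \kappa=10.48,\ 1.392.
\ee
Both blocks have even length, so the gate lasts four periods in either potential. The constant in Eq.~(\ref{main}) is
\be
K\approx\tfrac12\bigl[4.195+2.289+(1+\sqrt2)(1.529+0.834)\bigr]<6.1.\nonumber
\ee
Appendix~\ref{app:num} shows that on every level $n$
\be
z^2\le3^{-n-1/2}+2.1\times10^{-10}\,(6/5)^n.\label{pointwise}
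\ee
Equations~(\ref{eta}) and (\ref{gen}) then give the upper bounds in Table~\ref{tab}. At $k_BT=2\hbar\omega_0$ the error is more than three orders of magnitude below that of Ref.~\cite{calarco}.

\begin{table}[t]
\caption{Upper bounds for the four-period gate, for $\lambda=2$ and $d^2=50$. The variance is $\sigma^2=1/4$ at $T=0$ and $\sigma^2=1.02075$ at $k_BT=2\hbar\omega_0$. The last row is the error of the seven-period gate of Ref.~\cite{calarco}.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $T=0$ & $k_BT=2\hbar\omega_0$\\ \hline
$\langle3^{-n}\rangle$ & $2.0\times10^{-9}$ & $2.0\times10^{-6}$\\
$\langle(6/5)^n\rangle$ & $121$ & $530$\\
$\langle z^2\rangle$ & $2.7\times10^{-8}$ & $1.27\times10^{-6}$\\
$\eta$ & $1.1\times10^{-7}$ & $2.93\times10^{-4}$\\
$1-F$ & $3\times10^{-8}$ & $9\times10^{-6}$\\ \hline
$1-F$ in Ref.~\cite{calarco} & $\approx10^{-2}$ & $\approx4\times10^{-2}$
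\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Physical implementation}

The main cost of the gate is a strong, adjustable coupling. The largest $\kappa$ above is about five times that of a single-collision $\sqrt{\rm SWAP}$ gate \cite{banchi,sagi} at the same $d$, and about 44 times that of Ref.~\cite{calarco}. This calls for a Feshbach or confinement-induced resonance \cite{olshanii}. The collision energy $d^2\hbar\omega/2$ must also stay well below the transverse threshold $2\hbar\omega_\perp$. Table~\ref{tab} thus compares gates of equal dimensionless geometry, and four periods need not be shorter in absolute time.

In the state-independent trap the changes of $\kappa$ need not be fast. The atoms can be returned to their wells between strokes and held for a whole number of periods $2\pi/\omega_0$, which has no effect on the motion in harmonic wells. A common calibration error of the couplings is also tolerated. By Eq.~(\ref{design}) it only multiplies all nodes by the same factor, and so it enters $z$ in the same way as a shift of $k$.

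A real collision has a phase that deviates slightly from $2\arctan(\kappa/k)$. The Jacobian of the $N$ phase differences at the nodes with respect to the couplings is $2s_jp_l/(p_l^2+\kappa_j^2)$. Up to diagonal factors this is a Cauchy matrix, which is invertible for distinct nodes. After a small smooth change of the phase law, the exact phase at all nodes can therefore be restored by retuning the couplings. We have not bounded the full three-dimensional error.

The atoms do not return exactly to their initial motional state. They undergo the unitary $V_B$, which is common to all internal states and does not lower $F$. To leading order it is a time delay, about $0.03/\omega$ in our example. Finally, the barrier of the state-selective potential in Ref.~\cite{calarco} is $25\hbar\omega_0$ high. Its Boltzmann factor at $k_BT=2\hbar\omega_0$ is $4\times10^{-6}$, so the idealization of independent wells begins to matter at the level of our bound.

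\section{Conclusions}

We have shown that the velocity dependence of the collisional phase can be cancelled to any order with repulsive interactions and four $\pi$ pulses. In the one-dimensional harmonic model, each further trap period gains a decimal digit of fidelity, at the price of a distance that grows only as $\sigma\sqrt N$. The construction attains the smallest leading error possible for sequences of its type.

Our bounds concern the error intrinsic to the collisions. They do not include anharmonicity, transverse excitations, inelastic loss or imperfect pulses, and they should not be read as predictions for a given apparatus. Anharmonicity in particular limits present designs \cite{negretti,weill}. Combining the sequences found here with optimized trap shapes remains an open problem.

\appendix

\section{Time evolution}\label{app:evol}

Here we prove Eq.~(\ref{reduction}). Strokes with $\kappa=0$ are trivial, so we let $0<\kappa<\infty$ and write $f(E)=S_\kappa(k(E))$.

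\subsection{Analytic properties}

The function $k(E)$ has no zeros or poles for ${\rm Re}\,E\ge0$. On the imaginary axis the reflection formula gives
\be
k(it)=\frac{2\pi}{|\Gamma(\frac14+\frac{it}2)|^2\,\sin(\frac\pi4-\frac{i\pi t}2)},
\ee
so that $\arg k(it)=\arctan\tanh(\pi t/2)$. At infinity $k\sim\sqrt{2E}$ by Stirling's formula. The maximum principle then gives $|\arg k|\le\pi/4$ in the whole half plane. In this sector $|k-\kappa|\le|k+i\kappa|$. Since $f+i=(1+i)(k-\kappa)/(k+i\kappa)$, the function $f$ is analytic for ${\rm Re}\,E\ge0$ and satisfies
\be
|f+i|\le\sqrt2,\qquad|f|\le1+\sqrt2.\label{fbound}
\ee

We use the Hardy space of the right half plane, with norm $\|\Phi\|_2^2=\int|\Phi(it)|^2dt/2\pi$. For $\mathcal E>0$ the function
\be
\Delta_{\mathcal E}(E)=\frac{f(E)-f(\mathcal E)}{E-\mathcal E}
\ee
belongs to this space. On the imaginary axis it is orthogonal to $1/(E-\mathcal E)$, as one sees by closing the contour to the right. Adding $[f(\mathcal E)+i]/(E-\mathcal E)$ can therefore only increase its norm, and
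\be
\|\Delta_{\mathcal E}\|_2^2\le\int\frac{dt}{2\pi}\,\frac{|f(it)+i|^2}{t^2+\mathcal E^2}\le\frac1{\mathcal E}.\label{dbound}
\ee

By the Paley--Wiener theorem, every $\Phi$ in the Hardy space can be written as $\Phi(E)=\int_0^\infty w(y)e^{-yE}dy$ with $\int|w|^2dy=\|\Phi\|_2^2$. The Cauchy--Schwarz inequality then gives
\be
\bigl|[\Phi(H_0)\psi](0)\bigr|\le\|\Phi\|_2\,\eta_\psi,\label{pw}
\ee
where $\eta_\psi$ is the quantity (\ref{defeta}) for the pure state $\psi$.

\subsection{One stroke}

Let $\phi_n$ be the real normalized eigenfunctions of $H_0$. Let $\chi_m$ be those of $H_\kappa$, with eigenvalues $\mathcal E_m>0$. Equation~(\ref{form}) implies
\be
(\mathcal E_m-E_n)\langle\chi_m|\phi_n\rangle=\frac\kappa2\,\chi_m(0)\phi_n(0).\label{overlap}
\ee
It also implies
\be
\sum_m\frac{\chi_m(0)^2}{\mathcal E_m}\le\frac2\kappa.\label{sumrule}
\ee
To see this, let $\Sigma$ be a partial sum of the left side, and put $\varphi=\sum\chi_m(0)\chi_m/\mathcal E_m$ with the same range of $m$. Then $\varphi(0)=\langle\varphi|H_\kappa|\varphi\rangle=\Sigma$. Since $H_0>0$, Eq.~(\ref{form}) gives $\kappa\Sigma^2/2\le\Sigma$.

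Let $R(E)$ be analytic and bounded by $\|R\|_\infty$ in the right half plane, and let $\psi$ be a finite combination of the $\phi_n$. From Eqs.~(\ref{exact}) and (\ref{overlap}),
\begin{multline}
\langle\chi_m|[U_\kappa-f(H_0)]R(H_0)|\psi\rangle\\
=\frac\kappa2\,\chi_m(0)\,\bigl[\Delta_{\mathcal E_m}(H_0)R(H_0)\psi\bigr](0).
\end{multline}
By Eqs.~(\ref{dbound}) and (\ref{pw}), the last factor has modulus at most $\|R\|_\infty\eta_\psi/\sqrt{\mathcal E_m}$. We square, sum over $m$ and use Eq.~(\ref{sumrule}):
\be
\bigl\|[U_\kappa-f(H_0)]R(H_0)\psi\bigr\|^2\le\frac\kappa2\,\|R\|_\infty^2\,\eta_\psi^2.\label{onestroke}
\ee
Both sides are continuous in $\psi$, because $\eta_\psi^2\le\|\psi\|^2\sum_n\phi_n(0)^2/2E_n$ and $\phi_n(0)^2=O(n^{-1/2})$. The inequality thus holds for all pure states and, by averaging, for mixed states.

\subsection{Several strokes}

Write $U_j=U_{\kappa_j}$ and $S_j=S_{\kappa_j}(\hat k)$. The difference in Eq.~(\ref{reduction}) equals
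\be
\sum_{j=1}^MU_M\cdots U_{j+1}\,(U_j-S_j)\,S_{j-1}\cdots S_1.\label{telescope}
\ee
The factors on the left are unitary. Those on the right form a function $R(H_0)$ with $\|R\|_\infty\le(1+\sqrt2)^{j-1}$, by Eq.~(\ref{fbound}). Applying Eq.~(\ref{onestroke}) to each term proves Eq.~(\ref{reduction}).

\section{Thermal averages}\label{app:thermal}

\subsection{Level distribution and contact}

On the full line, the Weyl symbol of $u^n$ is
\be
\frac2{1+u}\exp\Bigl[-\frac{1-u}{1+u}(r^2+p^2)\Bigr].\nonumber
\ee
Its average over the Gaussian Wigner function is $G(u)$ for $0<u\le1$. The result extends analytically to the disk stated below Eq.~(\ref{gen}). The symmetrization $\psi(r)\to\psi(r)+\psi(-r)$, $r>0$, removes the odd levels and doubles the weight of the even ones. The trace becomes $1+G(-1)>1$. This gives Eq.~(\ref{gen}).

For a symmetrized pure state, the value of $e^{-yH_0}\psi$ at the origin is twice the overlap of the original wave function with the Mehler kernel $(2\pi\sinh y)^{-1/2}e^{-r^2/2\tau}$, where $\tau=\tanh y$. This kernel has squared norm $(2\pi\sinh2y)^{-1/2}$ and variances $\tau/2$ and $1/2\tau$. The overlap formula for Gaussian states gives
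\be
\eta^2\le\int_0^\infty\!\frac{4\,dy}{\sqrt{2\pi\sinh2y}}\,
\frac{e^{-d^2/(2\sigma^2+\tau)}}{\sqrt{(\sigma^2+\frac\tau2)(\sigma_p^2+\frac1{2\tau})}}.
\ee
The last square root is at least $\sigma\sigma_p+\frac12$, and $\tau<1$. The remaining integral equals $\Gamma(\frac14)/\Gamma(\frac34)<3$. This proves Eq.~(\ref{eta}).

\subsection{Proof of Eq.~(\ref{res1})}\label{app:exp}

Put $\delta=d/\sigma$. All constants in this subsection depend only on $\lambda$. We may assume that $\delta$ is large, and then $d$ is large too, since $\sigma^2\ge1/2\lambda$.

By Eq.~(\ref{watson}), $k<3d/5$ implies $n\le d^2/4$, and $k>5d/3$ implies $n\ge d^2$. Take $u=e^{\pm\beta/\sigma^2}$ with a small constant $\beta$. Then $D_r$ and $D_p$ are $2+O(\beta)$, and
\be
\langle u^n\rangle\le2G(u)\le3\exp\bigl\{\pm\tfrac12\beta\delta^2[1+O(\beta)]\bigr\}.
\ee
By Markov's inequality, each of the two tails has probability at most $3e^{-\beta\delta^2/5}$. Hence $\langle z^2\rangle\le16^{-N}+6e^{-\beta\delta^2/5}$.

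The couplings satisfy $\kappa_j\le d\cot(\pi/4N)<2Nd$, so $K\le N(1+\sqrt2)^N\sqrt{Nd}$. Equation~(\ref{eta}) gives $d\,\eta^2\le3\delta\,e^{-\delta^2/(2+2\lambda)}$. Inserting these bounds in Eq.~(\ref{main}), we find
\be
\sqrt{1-F}\le4^{-N}+e^{c_1N-c_2\delta^2}
\ee
with positive constants $c_1$ and $c_2$. If $\delta\ge C\sqrt N$ and $C$ is large enough, the last term is below $0.2\times10^{-N/2}$. The first term is below $0.8\times10^{-N/2}$. This proves Eq.~(\ref{res1}).

\subsection{Large distance}\label{app:limit}

Let $\xi=(H_0-d^2/2)/\sigma d$, and put $u=e^{t/\sigma d}$ in Eq.~(\ref{gen}). For fixed real $t$,
\be
\ln G(u)=\frac{td}{2\sigma}+\frac{t^2}2+O(1/d),
\ee
while $G(-u)$ is exponentially small in $d^2$. Thus $\langle e^{t\xi}\rangle\to e^{t^2/2}$, and $\xi$ tends to a standard normal variable together with all its moments. By Eq.~(\ref{watson}),
\be
x=\frac{\hat k-d}\sigma=\frac{2d}{\hat k+d}\,\bigl[\xi+O(1/d)\bigr].
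\ee
The prefactor is at most $2$ and tends to $1$ in probability. So $x$ has the same limit as $\xi$, and its moments stay bounded.

\section{Lower bound on the error}\label{app:lower}

A stroke conjugated by a Pauli pulse acts nontrivially on a single Bell state. Group the Bell states into two pairs, each with one state in the range of $P$ and one orthogonal to it. With at most $2N+1$ strokes, one pair receives $M\le N$ of them. Let $V$ and $V'$ be the products of the $U_\kappa$ acting on its two states. Their equal superposition, used as an input, gives
\be
1-F\ge\tfrac14\|V\pm iV'\|_\rho^2\label{low1}
\ee
for one of the two signs.

We first replace every $U_\kappa$ by $S_\kappa(\hat k)$, using Eq.~(\ref{telescope}). For $\kappa\le d^{2N+4}$ the error is exponentially small, by Eqs.~(\ref{onestroke}) and (\ref{eta}). For $\kappa=\infty$ it vanishes. For the remaining $\kappa$, both operators are close to $-1$. Indeed $|S_\kappa+1|\le2k/\kappa$, so Eqs.~(\ref{watson}) and (\ref{exact}) give, for normalized $\varphi$,
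\be
\|[U_\kappa-S_\kappa(\hat k)]\varphi\|^2\le\frac{16}{\kappa^2}\bigl(2\langle\varphi|H_\kappa|\varphi\rangle+1\bigr).
\ee
We insert Eq.~(\ref{form}) and the bound $|\varphi(0)|^2\le1+2\langle\varphi|H_0|\varphi\rangle$. The preceding factors $S_j$ conserve $\langle H_0\rangle=O(d^2)$, so the thermal average of the right side is $O(d^2/\kappa)$. The replacement therefore changes the norm in Eq.~(\ref{low1}) by $O(d^{-N-1})$, uniformly in the couplings.

Next define
\be
Q(k)=\prod_{j=1}^M\frac{k\pm i\kappa_j}{\sqrt{d^2+\kappa_j^2}},
\ee
with the upper sign for the strokes of $V$ and the lower sign for those of $V'$. A factor with $\kappa_j=\infty$ is $\pm i$. After the replacement, the right side of Eq.~(\ref{low1}) is the average of $t(\hat k)^2/|Q(\hat k)|^2$. Here $t={\rm Re}(e^{\pm i\pi/4}Q)$ is a real polynomial of degree at most $N$. We have $Q(-k)=(-1)^MQ(k)^*$ and $|Q(d)|=1$, so
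\be
t(d)^2+t(-d)^2=1.\label{constraint}
\ee

Expand $t=\sum_{m\le N}t_mx^m$ in $x=(k-d)/\sigma$, and fix $L>0$. For $|x|\le L$ we have $|Q|\le(1+L\sigma/d)^N\to1$. The moments of $x$ restricted to this interval converge to those of the normal law. Uniformly in the couplings,
\begin{gather}
\Bigl\langle\frac{t^2}{|Q|^2}\Bigr\rangle\ge[1-o(1)]\,I_L(t),\nonumber\\
I_L(t)=\int_{-L}^L\frac{dx}{\sqrt{2\pi}}\,e^{-x^2/2}\,t^2,
\end{gather}
because $I_L$ is a positive definite form in the $N+1$ coefficients $t_m$.

If $I_L(t)\ge N!\,(\sigma/2d)^{2N}$ there is nothing more to prove. Otherwise all $t_m$ are $O(d^{-N})$. Then $t(d)=o(1)$ and $t(-d)=t_N(-2d/\sigma)^N+O(1/d)$. Equation~(\ref{constraint}) forces $|t_N|=[1+o(1)](\sigma/2d)^N$. Let $\mu_L$ be the minimum of $I_L$ over monic polynomials of degree $N$, so that $I_L(t)\ge\mu_Lt_N^2$ and $\mu_L\le N!$. We conclude that
\be
\liminf_{d\to\infty}\,(2d/\sigma)^{2N}(1-F)\ge\mu_L.
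\ee
As $L\to\infty$, $\mu_L$ tends to the minimum on the whole line. This minimum is attained by ${\rm He}_N$ and equals $N!$, which completes the proof of Eq.~(\ref{res2}).

\section{Proof of Eq.~(\ref{pointwise})}\label{app:num}

Put $v=k/7$ and $w=|v-1|/(v+1)$, so that $z^2=w^8$. On level $n$, Eq.~(\ref{watson}) reads $2n+1<k^2<2n+2$.

For $v<1$ we have $w=e^{-2\,{\rm artanh}\,v}$. The function
\be
\frac{2\,{\rm artanh}\,v}{v^2}=\frac2v+\frac{2v}3+\frac{2v^3}5+\dots\nonumber
\ee
is convex and exceeds $4$ for $v\le\frac12$. Its tangent at $v=0.8$ has value $3.433$ and slope $0.098$, and exceeds $3.4$ for $v\ge\frac12$. Hence $w\le e^{-3.4v^2}$, and
\be
w^8\le e^{-27.2(2n+1)/49}\le3^{-n-1/2}.
\ee

For $v>1$, the derivative of $\ln w$ with respect to $v^2$ is $1/[v(v^2-1)]$, which decreases. So $\ln w$ lies below its tangent in $v^2$ at $v=\frac32$, and
\be
w^8\le5^{-8}e^{\frac{64}{15}(v^2-\frac94)}\le5^{-8}e^{-9.6}\,(6/5)^{n+1}.
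\ee
The last step uses $128/735<\ln(6/5)$. Since $\frac65\,5^{-8}e^{-9.6}<2.1\times10^{-10}$, the two cases together give Eq.~(\ref{pointwise}).

\end{document}
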